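\documentclass[a4paper,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathbf{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ci}{\mathbf{C}_\infty}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Random walk in a dependent random potential]{Shape theorems and large deviations for the random walk in a dependent random potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the simple random walk on $\Z^d$, $d\ge2$, in a stationary ergodic potential $V$ with values in $[0,\infty]$. Under one geometric assumption, we obtain quenched Lyapunov exponents, a shape theorem, and a large deviation principle for the whole trajectory. The assumption holds for the independent potentials treated by Mourrat. It also holds for every ergodic potential with $\int_0^\infty\P[V(0)>t]^{1/(d-1)}\dd t<\infty$, and, with no moment condition, for every finite potential that mixes at a rate $\psi$ with $\sum\psi(r)/r<\infty$. These two conditions are optimal: for every one-site law and every rate violating them, there is a potential for which the large deviation principle fails. The same thresholds govern the quenched large deviations of the random walk in random environment.
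\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d\ge2$, and let $(V(x))_{x\in\Z^d}$ be a stationary ergodic field with values in $[0,\infty]$ and law $\P$, called the \emph{potential}. Under $\PP_x$, the process $(S_n)$ is a simple random walk started at $x$, and $\tau_y=\inf\{n\ge0:S_n=y\}$. The cost of travelling from $x$ to $y$ is
\[
a(x,y)=-\log\EE_x\Big[e^{-\sum_{k<\tau_y}V(S_k)},\ \tau_y<\infty\Big].
\]
We define $a^*(x,t)$ in the same way, for the walk started at $0$ and stopped on entering the half-space $\{z:z\cdot x\ge t\}$. We set $A_t=\{x\in\Z^d:a(0,x)\le t\}$, and introduce the weighted measure
\[
\frac{\mathrm d\PP_{n,V}}{\mathrm d\PP_0}=\frac1{Z_n}e^{-\sum_{k<n}V(S_k)},\qquad Z_n=\EE_0\Big[e^{-\sum_{k<n}V(S_k)}\Big].
\]
As in \cite{mou}, a site is \emph{livable} if its potential is finite, and a path is livable if all its sites are. Let $\Ci$ be the union of the infinite clusters of livable sites.

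For independent potentials, Mourrat \cite{mou} proved that a weak shape theorem, the convergence of $a^*(x,t)/t$ and a large deviation principle for $S_n/n$ hold as soon as the livable sites are supercritical. No moment condition is needed. One may therefore hope that these results hold for every finite ergodic potential. We will see that they do not, and we determine exactly how much integrability, or how much mixing, can replace independence.

Our results rest on one assumption. Let $w=V+\log(2d)$ and
\[
T(x,y)=\inf\Big\{\sum_{z\in\gamma}w(z):\ \gamma\text{ a path from $x$ to $y$}\Big\},
\]
where both endpoints are counted. Write $B(x,r)=\{y\in\Z^d:|y-x|\le r\}$, where $|\cdot|$ is the supremum norm. For an integer $r$, an \emph{$r$-crossing around $x$} is a livable path that meets both $B(x,r)$ and the complement of $B(x,2r)$. The \emph{accessibility} assumption asks that all crossings can be reached at linear cost.
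\begin{itemize}
\item[(A)] With positive probability, $0\in\Ci$ and there is $M<\infty$ such that, for all $r\ge M$, every $r$-crossing around $0$ contains a site $z$ with $T(0,z)\le Mr$.
\end{itemize}

\begin{thm}[Lyapunov exponents and shape theorem]\label{t:shape}
Assume \textup{(A)}. There are a deterministic, convex, positively homogeneous function $\alpha:\R^d\to[0,\infty)$ and a stationary set $G\subseteq\Ci$ of positive density with the following properties.
\begin{enumerate}
\item Almost surely, uniformly over $x,y\in B(0,n)$,
\[
a(x,y)\ge\alpha(y-x)-o(n),\qquad\text{and}\qquad a(x,y)=\alpha(y-x)+o(n)\ \text{ if }x,y\in G.
\]
\item Suppose that $V$ is finite. For $x\in\Z^d$, the sequence $a(0,nx)/n$ tends to $\alpha(x)$ in probability. It does so almost surely if and only if it is almost surely bounded. Likewise, $a(0,x)=\alpha(x)+o(|x|)$ a.s.\ if and only if $a(0,x)=O(|x|)$ a.s.
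\item Suppose that $\alpha$ vanishes only at $0$. Let $K=\{\alpha\le1\}$ and $\alpha^*(x)=\max_{y\in K}x\cdot y$. Almost surely on $\{0\in\Ci\}$,
\[
t^{-1}A_t\to K\ \text{ in Hausdorff distance},\qquad t^{-1}a^*(x,t)\to1/\alpha^*(x)\quad(x\ne0).
\]
Moreover, the volume of $(t^{-1}A_t')\,\triangle\,K$ tends to $0$, where $A_t'$ is the $\rho_t$-neighbourhood of $A_t$ in $\R^d$, for any $\rho_t\to\infty$ with $\rho_t=o(t)$. If $V$ is finite, one may also take $A_t'=A_t+[0,1)^d$.
\end{enumerate}
\end{thm}

The condition on $\alpha$ in part (3) holds if $V$ is bounded away from $0$. It also holds if $V$ is i.i.d.\ and not identically zero, since then $\E[e^{-a(0,x)}]\le\E[e^{-V(0)}]^{|x|}$.

Let $\Gamma$ be the compact space of maps $\gamma:[0,1]\to\R^d$ with $\gamma(0)=0$ that are $1$-Lipschitz for the $\ell^1$ norm, with the uniform topology. Let $S^{(n)}\in\Gamma$ be the linear interpolation of $k/n\mapsto S_k/n$. Let $a_\lambda$ be the cost in the potential $V+\lambda$.

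\begin{thm}[Large deviations]\label{t:ldp}
Assume \textup{(A)}. There are a deterministic $\lambda_0\in[0,\infty)$ and deterministic functions $(\alpha_\lambda)_{\lambda>-\lambda_0}$ such that the following holds almost surely.
\begin{enumerate}
\item If $x_n,y_n\in G$, $x_n/n\to x$ and $y_n/n\to y$, then $a_\lambda(x_n,y_n)/n\to\alpha_\lambda(y-x)$.
\item If $0\in\Ci$, then $n^{-1}\log Z_n\to-\lambda_0$, and under $\PP_{n,V}$ the path $S^{(n)}$ satisfies a large deviation principle in $\Gamma$ with speed $n$ and rate function
\[
\gamma\mapsto\int_0^1I(\dot\gamma(s))\dd s,\qquad\text{where}\quad I(x)=\sup_{\lambda>-\lambda_0}\big(\alpha_\lambda(x)-\lambda\big)-\lambda_0 .
\]
In particular, $S_n/n$ satisfies a large deviation principle with the convex good rate function $I$.
\end{enumerate}
\end{thm}

We now give conditions for (A). For an integer $r\ge1$, the \emph{mixing coefficient} of a stationary field is
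\[
\varphi(r)=\sup\big|\P[E\cap E']-\P[E]\P[E']\big|,
\]
where $E$ is determined by the field on $B(x,r)$, $E'$ by the field on $B(y,r)$, and $|x-y|\ge3r$. Only boxes whose size is comparable to or smaller than their distance are involved. A \emph{rate} is a nonincreasing function $\psi:\{1,2,\dots\}\to[0,1]$.

\begin{thm}[Sufficient conditions]\label{t:crit}
Assumption \textup{(A)} holds in each of the following cases.
\begin{enumerate}
\item The variable $V(0)$ belongs to the Lorentz space $L^{d-1,1}$, that is,
\begin{equation}\label{e:L}
\int_0^\infty\P[V(0)>t]^{1/(d-1)}\dd t<\infty .
\end{equation}
\item The potential is finite, and $\varphi\le\psi$ for a rate $\psi$ such that
\begin{equation}\label{e:D}
\sum_{r\ge1}\frac{\psi(r)}r<\infty .
\end{equation}
Finiteness can be relaxed to $\P[V(0)=\infty]<\delta$, for some $\delta=\delta(d,\psi)>0$.
\item The potential is i.i.d.\ and $\P[V(0)<\infty]$ exceeds the critical probability of site percolation.
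\end{enumerate}
\end{thm}

Condition \eqref{e:L} follows from a finite moment of any order larger than $d-1$. For $d=2$ it reads $\E[V(0)]<\infty$. Condition \eqref{e:D} allows for a decay as slow as $(\log r)^{-1-\eps}$. Neither condition can be weakened.

\begin{thm}[Optimality]\label{t:opt}
Let $\mu$ be any law on $[0,\infty)$ violating \eqref{e:L}, and let $\psi$ be any rate violating \eqref{e:D}. There exist two finite potentials, both factors of i.i.d.\ fields, such that
\begin{enumerate}
\item the first has one-site law $\mu$;
\item the second satisfies $\varphi\le\psi$ and has finite moments of all orders $q\in(0,d-1)$.
\end{enumerate}
For each of them, almost surely, $S_n/n$ satisfies no large deviation principle with speed $n$ under $\PP_{n,V}$, the ratio $a^*(e_1,t)/t$ has no limit, and the sets $t^{-1}A_t$ stay bounded but do not converge in Hausdorff distance.
\end{thm}

Thus a law on $[0,\infty)$ satisfies \eqref{e:L} \emph{if and only if} the large deviation principle holds for every ergodic potential with this one-site law. Similarly, a rate satisfies \eqref{e:D} if and only if it holds for every finite ergodic potential that mixes at this rate.

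The method also applies to the random walk in random environment. Let $\omega$ be a stationary ergodic nearest-neighbour transition kernel on $\Z^d$. We assume that it is \emph{elliptic}: $\omega(x,y)>0$ for all neighbours $x\sim y$. Let $(X_n)$ be the Markov chain with kernel $\omega$ started at $0$, and set
\begin{equation}\label{e:Vomega}
V_\omega(x)=\max_{y\sim x}\log\frac1{2d\,\omega(x,y)}\ \ge0 .
\end{equation}

\begin{thm}[Random walk in random environment]\label{t:rwre}
If $V_\omega$ satisfies \textup{(A)}, then for almost every $\omega$, $X_n/n$ satisfies a large deviation principle with speed $n$ and a deterministic convex good rate function. This applies when $V_\omega$ satisfies \eqref{e:L} or mixes at a rate satisfying \eqref{e:D}, and in particular to every i.i.d.\ elliptic environment. Conversely, for each of the potentials $V$ constructed for Theorem~\ref{t:opt}, there is an ergodic elliptic environment with $V_\omega-V$ constant for which the large deviation principle almost surely fails.
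\end{thm}

\begin{rem}
Case (3) of Theorem~\ref{t:crit} gives back the results of \cite{mou} that need no moment condition. The large deviation principle there is stated when $0$ is in the support of $V(0)$, in which case $\lambda_0=0$. The uniformity over both endpoints in Theorem~\ref{t:shape} and the path statement in Theorem~\ref{t:ldp} go beyond \cite{mou} even for independent potentials. The question of a uniform shape theorem was raised in \cite[Section~10]{mou}.
\end{rem}

\begin{rem}
Conditions \eqref{e:L} and \eqref{e:D} are each optimal among conditions of their kind. We do not claim that (A) is necessary for an individual potential.
\end{rem}

\noindent\textbf{Related works.}
The study of these exponents goes back to Sznitman \cite{szn}. On the lattice, \cite{mou} removed the moment assumptions of \cite{zer1,flu}, building on \cite{cd}; see \cite{ct} for parallel results in first-passage percolation. For dependent potentials, large deviations were obtained in \cite{rsy} and a shape theorem in \cite{jnr}, under a hypothesis that trades moments against mixing. It is verified in \cite{rsy} for bounded ergodic potentials, and for exponentially mixing ones with more than $d$ moments. A similar balance appears in the continuous setting of \cite{as}. The papers \cite{rsy,jnr} allow general steps and give variational formulas, and \cite{rsy} treats the empirical process. We do not address these questions.

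In stationary first-passage percolation, Boivin \cite{boi} proved the shape theorem under an $L^{d,1}$ condition. His conclusion concerns every site, whereas the upper bound in Theorem~\ref{t:shape} is allowed to miss a few. For chemical distances and for walks on correlated percolation clusters, see \cite{drs,bmo}.

For the random walk in random environment with $d\ge2$, the quenched large deviation principle was proved in \cite{zer2} for i.i.d.\ nestling environments with $\E[V_\omega(0)^d]<\infty$. It was proved in \cite{var} for uniformly elliptic ergodic environments, and in \cite{ros,yil,rs} for ergodic environments with $\E[V_\omega(0)^p]<\infty$ for some $p>d$.

Several of our tools are borrowed. The smoothing in time \eqref{e:Fc} is from \cite{var}. The end of the proof of Proposition~\ref{p:sub} is a standard argument in stochastic homogenization. Gaining one dimension by working on a well-chosen sphere is the idea used by Bella and Sch\"affner \cite{bs} for degenerate elliptic equations, and Lemma~\ref{l:cube} is a discrete relative of Stein's endpoint Sobolev inequality \cite{ste}. Environments with long channels at many scales were used in \cite{hm,zil}.

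\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{s:G} constructs $G$ and proves a uniform subadditive theorem on it. Theorems~\ref{t:shape} and~\ref{t:ldp} follow in sections~\ref{s:shape} and~\ref{s:ldp}. Theorem~\ref{t:crit} is proved in sections~\ref{s:moment} and~\ref{s:mixing}, Theorem~\ref{t:opt} in section~\ref{s:opt}, and Theorem~\ref{t:rwre} in section~\ref{s:rwre}.

\medskip
\noindent\textbf{Notations.}
Paths are nearest-neighbour paths. Distances and diameters refer to $|\cdot|$, and $\#A$ is the cardinality of $A$. We write $x=(x_1,x^\perp)$, and $(e_i)$ for the canonical basis. The constant $C$ may change from line to line. Finally,
\[
p_k(x,y)=\EE_x\Big[e^{-\sum_{i<k}V(S_i)},\ S_k=y\Big].
\]

\section{A uniform subadditive theorem}\label{s:G}

We assume (A) in sections~\ref{s:G} to~\ref{s:ldp}. The function $T$ is symmetric, and both $T$ and $a$ satisfy the triangle inequality (for $a$, by the strong Markov property). Since $w>1$, a finite $T(x,y)$ is attained by a path with at most $T(x,y)$ sites. Forcing the walk along this path gives
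\begin{equation}\label{e:force}
a(x,y)\le T(x,y),\qquad p_k(x,y)\ge e^{-T(x,y)}\ \text{ for some }k\in[\,|x-y|,T(x,y)].
\end{equation}
For an integer $M$, let $\cN(x,r)=\{z:T(x,z)\le Mr\}\subseteq B(x,Mr)$ and
\[
G=\{x\in\Ci:\text{ for all $r\ge M$, every $r$-crossing around $x$ meets }\cN(x,r)\}.
\]
By (A), we can fix $M$ so that $\P[0\in G]>0$.

Let $G'$ be any set of positive density that is a translation-covariant function of $V$. The ergodic theorem \cite[Chapter~6]{kre}, applied to the dilates of finitely many small boxes, shows that almost surely
\begin{equation}\label{e:dense}
\max_{x\in B(0,n)}\operatorname{dist}(x,G')=o(n).
\end{equation}

\begin{lem}\label{l:G}
Almost surely, $\Ci$ is connected, and the following holds for all distinct $g,g'\in G$.
\begin{enumerate}
\item $T(g,g')\le5M^2|g-g'|$.
\item If $r\ge M$ and $|g-g'|\ge4r+2$, then every livable path from $B(g,r)$ to $B(g',r)$ visits $\cN(g,r)$ and, at the same time or later, $\cN(g',r)$.
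\end{enumerate}
\end{lem}

\begin{proof}
An infinite livable cluster contains $r$-crossings around $g\in G$ for all large $r$, so it contains $g$. Hence $\Ci$ is connected.

For (1), let $r=\max(M,|g-g'|)$. Take an infinite self-avoiding livable path from $g$. After its last visit to $B(g,4r-1)$, it contains a $4r$-crossing around $g$. So there is $z$ with $|z-g|\ge4r$ and $T(g,z)\le4Mr$. An optimal path from $g$ to $z$ is an $r$-crossing around $g'$, and therefore meets $\cN(g',r)$. This gives $T(g,g')\le5Mr$.

For (2), cut the path when it first leaves $B(g,2r)$. The first piece is an $r$-crossing around $g$, and the second is an $r$-crossing around $g'$.
\end{proof}

\begin{prop}\label{p:sub}
Let $F:G\times G\times\Z\to[0,\infty)$ be a measurable, translation-covariant function of $V$. Assume that, for a constant $\kappa$,
\[
F(x,z,s+t)\le F(x,y,s)+F(y,z,t),\qquad F(x,y,t)\le\kappa(|y-x|+|t|).
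\]
Then there is a deterministic, convex, positively homogeneous $f:\R^{d+1}\to[0,\infty)$ such that almost surely
\[
\max\big\{|F(x,y,t)-f(y-x,t)|:\ x,y\in G\cap B(0,n),\ |t|\le n\big\}=o(n).
\]
\end{prop}

\begin{proof}
We first extend $F$ to the whole lattice. Write $\|(x,t)\|=|x|+|t|$. Give a jump from $(x,s)$ to $(y,t)$ in $\Z^{d+1}$ the price $F(x,y,t-s)$ if $x,y\in G$, and $\kappa\|(y-x,t-s)\|$ otherwise. Let $D(\zeta,\zeta')$ be the infimum of the total price over finite sequences of jumps from $\zeta$ to $\zeta'$. Then $D$ satisfies the triangle inequality and $0\le D(\zeta,\zeta')\le\kappa\|\zeta'-\zeta\|$, so it is $\kappa$-Lipschitz in each variable. Between two successive visits to $G\times\Z$, a sequence pays at least the price of the direct jump. By subadditivity of $F$, it follows that $D((x,s),(y,t))=F(x,y,t-s)$ for $x,y\in G$.

By Kingman's theorem, $D(0,n\zeta)/n$ converges a.s.\ for each $\zeta\in\Z^{d+1}$. The Lipschitz property makes the limit invariant under all translations, so it equals $f(\zeta):=\lim\E[D(0,n\zeta)]/n$. This function is subadditive, homogeneous and Lipschitz, and extends to $\R^{d+1}$. Equicontinuity then gives $D(0,\zeta)=f(\zeta)+o(\|\zeta\|)$ a.s.

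Let $\eps>0$. For $R$ large, the set of $x\in\Z^d$ such that
\[
\big|D\big((x,0),(x,0)+\zeta\big)-f(\zeta)\big|\le\eps\|\zeta\|+R\quad\text{for all }\zeta\in\Z^{d+1}
\]
thus has positive density. By \eqref{e:dense} and the Lipschitz property, the maximum in the statement is at most $3\eps n+o(n)$.
\end{proof}

\section{Lyapunov exponents and shape theorem}\label{s:shape}

\begin{proof}[Proof of part (1) of Theorem~\ref{t:shape}]
By \eqref{e:force} and Lemma~\ref{l:G}, Proposition~\ref{p:sub} applies to $F(x,y,t)=a(x,y)$. This defines $\alpha$ and proves the statement on $G$.

Let $\delta>0$, $r=\lceil\delta n\rceil$ and $x,y\in B(0,n)$. For $n$ large, \eqref{e:dense} provides $g,g'\in G$ within distance $r-1$ of $x$ and $y$ respectively. If $|g-g'|<4r+2$, then $a(x,y)\ge0\ge\alpha(y-x)-Cr$. Otherwise, consider a trajectory contributing to $e^{-a(x,y)}$. It is livable up to time $\tau_y-1$. By Lemma~\ref{l:G}, it visits $\cN(g,r)$ and then $\cN(g',r)$ before $\tau_y$. We keep only the potential collected between the first visit to $\cN(g,r)$ and the next visit to $\cN(g',r)$. The strong Markov property gives
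\[
e^{-a(x,y)}\le\sum_{z\in\cN(g,r)}\ \sum_{z'\in\cN(g',r)}e^{-a(z,z')}\le(2Mr+1)^{2d}\,e^{2Mr-a(g,g')}.
\]
Hence $a(x,y)\ge\alpha(y-x)-C\delta n-o(n)$ uniformly, and $\delta$ is arbitrary.
\end{proof}

Let $G_m=\{x:T(x,g)\le m\text{ for some }g\in G\}$. These sets increase to $\Ci$. By part (1) and the triangle inequality, almost surely on $\{0\in\Ci\}$ and for every $m$,
\begin{equation}\label{e:Gm}
a(0,x)=\alpha(x)+o(|x|)\qquad(x\in G_m,\ |x|\to\infty).
\end{equation}

\begin{proof}[Proof of part (2)]
If $V$ is finite, then $\P[0\in G_m]\to1$, so \eqref{e:Gm} gives convergence in probability. Suppose that $a(0,nx)/n$ is a.s.\ bounded. Then the sets
\[
G_m'=\{y\in G_m:\ a(y,y+kx)\le mk\text{ for all }k\ge0\}
\]
increase to $\Z^d$. By Birkhoff's theorem, almost surely, $\{n:nx\in G'_m\}$ has a positive density for some $m$. Every $n$ is then preceded by an element $n'=n-o(n)$ of this set, and
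\[
a(0,nx)\le a(0,n'x)+m(n-n')=n\alpha(x)+o(n).
\]
The lower bound is in part (1). If $a(0,x)=O(|x|)$ a.s., we argue in the same way, applying \eqref{e:dense} to $\{y\in G_m:a(y,z)\le m|z-y|\text{ for all }z\}$. The converse implications are trivial.
\end{proof}

\begin{proof}[Proof of part (3)]
Part (1) and \eqref{e:Gm} show that, for all $\eps>0$ and all $m$,
\begin{equation}\label{e:incl}
G_m\cap(1-\eps)tK\subseteq A_t\subseteq(1+\eps)tK\qquad\text{for large }t.
\end{equation}
With \eqref{e:dense}, this gives the Hausdorff convergence. The density of the sites within distance $m$ of $G_m$ tends to $1$ as $m\to\infty$, and so does the density of $G_m$ if $V$ is finite. The statements on volumes thus follow from \eqref{e:incl} and the ergodic theorem.

Note that $1/\alpha^*(x)=\inf\{\alpha(y):x\cdot y>1\}$. Given $y$ with $x\cdot y>1$, choose $y_t\in G_m$ with $y_t/t\to y$, for a fixed large $m$. For large $t$, we have $a^*(x,t)\le a(0,y_t)=t\alpha(y)+o(t)$. Conversely, for $\eps\in(0,1)$ and large $t$,
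\[
e^{-a^*(x,t)}\le\sum_{z:\,x\cdot z\ge t}e^{-a(0,z)}\le\sum_{z:\,\alpha(z)\ge t/\alpha^*(x)}e^{-(1-\eps)\alpha(z)}\le e^{-(1-2\eps)t/\alpha^*(x)}.\qedhere
\]
\end{proof}

\section{Large deviations}\label{s:ldp}

The two ends of a trajectory, which we discarded above, may last for a time of order $n$. The next lemma accounts for this time. It uses only that $\Ci$ is non-empty and connected.

\begin{lem}\label{l:spec}
There is a deterministic $\lambda_0\in[0,\infty)$ such that almost surely, for all $x\in\Ci$, $y\in\Z^d$ and $k\ge0$,
\begin{equation}\label{e:spec}
\lim_{n\to\infty}\frac1{2n}\log p_{2n}(x,x)=-\lambda_0,\qquad p_k(x,y)\le e^{-\lambda_0(k-1)}.
\end{equation}
On $\{0\in\Ci\}$, we have $n^{-1}\log Z_n\to-\lambda_0$.
\end{lem}

\begin{proof}
The sequence $p_{2n}(x,x)\in(0,1]$ is supermultiplicative. So the limit exists, and $p_{2n}(x,x)\le e^{-2n\lambda_0}$. The limit does not depend on $x\in\Ci$ by connectedness, and is deterministic by ergodicity. Consider the symmetric kernel $\Pi(x,y)=e^{-(V(x)+V(y))/2}\1_{x\sim y}/(2d)$. For livable $x,z$, we have $p_k(x,z)=e^{(V(z)-V(x))/2}\Pi^k(x,z)$. Decomposing on the last step,
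\[
p_{k+1}(x,y)\le\max_z\Pi^k(x,z)\le\Pi^{2k}(x,x)^{1/2}=p_{2k}(x,x)^{1/2}\le e^{-\lambda_0k}.
\]
Finally, $p_{2\lceil n/2\rceil}(0,0)\le Z_n\le(2n+1)^de^{-\lambda_0(n-1)}$.
\end{proof}

For an integer $c\ge1$, for $x,y\in\Z^d$ and $t\in\Z$, let
\begin{equation}\label{e:Fc}
F_c(x,y,t)=\inf_{k\ge0}\big(-\log p_k(x,y)+c|t-k|\big).
\end{equation}
This function is subadditive. Moreover, $F_c(x,x,t)\le c|t|$, and \eqref{e:force} gives $F_c(x,y,0)\le(1+c)T(x,y)$. Proposition~\ref{p:sub} therefore applies to its restriction to $G$, and yields a limit $f_c$, nondecreasing in $c$. We set
\[
f=\sup_cf_c:\R^{d+1}\to[0,\infty].
\]
This function is convex, positively homogeneous and lower semi-continuous. Since $F_c(x,y,t)\ge c(\|y-x\|_1-t)$, we have $f(x,t)=\infty$ for $t<\|x\|_1$. The first part of \eqref{e:spec} gives
\begin{equation}\label{e:wait}
f_c(0,t)\le f(0,t)\le\lambda_0t\qquad(t\ge0).
\end{equation}

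\begin{prop}\label{p:local}
Almost surely, the following holds for all $t\ge0$ and all sequences of sites with $x_n/n\to x$ and $y_n/n\to y$.
\begin{enumerate}
\item If $x_n\in\Ci$ and $m_n/n\to t$, then $\liminf-n^{-1}\log p_{m_n}(x_n,y_n)\ge f(y-x,t)$.
\item If $x_n,y_n\in G$ and $f(y-x,t)<\infty$, then there are integers $m_n$ such that $m_n/n\to t$ and $\limsup-n^{-1}\log p_{m_n}(x_n,y_n)\le f(y-x,t)$.
\end{enumerate}
\end{prop}

\begin{proof}
If $x=y$, part (1) follows from \eqref{e:spec} and \eqref{e:wait}. Otherwise, let $0<\delta<|x-y|/5$ and $r=\lceil\delta n\rceil$. Choose $g,g'\in G$ within distance $o(n)$ of $x_n$ and $y_n$. We apply Lemma~\ref{l:G} to the trajectories deprived of their last step. For large $n$,
\begin{equation}\label{e:three}
p_{m_n}(x_n,y_n)\le\sum_{z\in\cN(g,r)}\ \sum_{z'\in\cN(g',r)}\ \sum_{i+j+k=m_n}p_i(x_n,z)\,p_j(z,z')\,p_k(z',y_n).
\end{equation}
Since $x_n,z'\in\Ci$, \eqref{e:spec} and \eqref{e:wait} bound the product of the two outer factors by $\exp(2\lambda_0-f_c(0,m_n-j))$. For the middle factor, uniformly in $z,z',j$,
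\[
-\log p_j(z,z')\ge F_c(g,g',j)-2(1+c)Mr\ge f_c(g'-g,j)-2(1+c)Mr-o(n).
\]
The function $f_c$ is subadditive and continuous, and \eqref{e:three} has polynomially many terms. So the lower limit is at least $f_c(y-x,t)-2(1+c)M\delta$. We let $\delta\to0$, then $c\to\infty$.

For (2), we have $F_c(x_n,y_n,\lfloor tn\rfloor)/n\to f_c(y-x,t)$ for each $c$. Hence, if $c_n\to\infty$ slowly enough, $\limsup F_{c_n}(x_n,y_n,\lfloor tn\rfloor)/n\le f(y-x,t)$. We take for $m_n$ the corresponding minimizer in \eqref{e:Fc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ldp}]
\emph{Step 1: the exponents.} Let $\lambda>-\lambda_0$ and $\mathcal G_\lambda(x,y)=\sum_ke^{-\lambda k}p_k(x,y)$. For $y\in\Ci$, we have
\[
\mathcal G_\lambda(x,y)=e^{-a_\lambda(x,y)}\mathcal G_\lambda(y,y),\qquad1\le\mathcal G_\lambda(y,y)\le C(\lambda),
\]
by the Markov property and \eqref{e:spec}. Let $x_n,y_n$ be as in part (1) of the theorem. In $\mathcal G_\lambda(x_n,y_n)$, the terms with $k>Rn$ contribute at most $Ce^{-(\lambda+\lambda_0)Rn}$, where $R$ is arbitrary. The largest remaining term is bounded above, along subsequences, by part (1) of Proposition~\ref{p:local}. Part (2) gives the matching lower bound. Thus
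\[
\frac1na_\lambda(x_n,y_n)\to\alpha_\lambda(y-x),\qquad\text{where}\quad\alpha_\lambda(x):=\inf_t\big(f(x,t)+\lambda t\big).
\]
This is finite, since $a_\lambda\le(1+|\lambda|)T$. So $f(x,\cdot)$ is a proper, convex, lower semi-continuous function, and Legendre duality gives
\[
f(x,1)=\sup_{\lambda\in\R}\Big(\inf_t\big(f(x,t)+\lambda t\big)-\lambda\Big).
\]
The infimum is nondecreasing in $\lambda$. It equals $-\infty$ for $\lambda<-\lambda_0$, because $f(x,t+s)\le f(x,t)+\lambda_0s$ for $s\ge0$. The supremum can therefore be restricted to $\lambda>-\lambda_0$, and $I=f(\cdot,1)-\lambda_0$.

\emph{Step 2: reduction to balls.} For $\gamma\in\Gamma$, let
\[
J(\gamma)=\int_0^1f(\dot\gamma(s),1)\dd s,\qquad J_N(\gamma)=\sum_{i=1}^Nf\Big(\gamma\big(\tfrac iN\big)-\gamma\big(\tfrac{i-1}N\big),\tfrac1N\Big).
\]
Jensen's inequality gives $J_N\le J$, and Fatou's lemma then gives $J_N\to J$. Let
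\[
W_n(\gamma,\eps)=Z_n\,\PP_{n,V}\big[\textstyle\sup_s|S^{(n)}(s)-\gamma(s)|<\eps\big].
\]
Since $\Gamma$ is compact, by Lemma~\ref{l:spec} and \cite[Theorem~4.1.11]{dz} it suffices to show that, for all $\gamma\in\Gamma$,
\begin{equation}\label{e:balls}
\lim_{\eps\to0}\limsup_{n\to\infty}\frac1n\log W_n(\gamma,\eps)\le-J(\gamma)\le\lim_{\eps\to0}\liminf_{n\to\infty}\frac1n\log W_n(\gamma,\eps).
\end{equation}
The statement on $S_n/n$ will follow by contraction and Jensen's inequality.

\emph{Step 3: the first inequality.} We decompose on the positions at the times $\lfloor in/N\rfloor$. There are polynomially many choices, and all these positions but the last lie in $\Ci$. Applying part (1) of Proposition~\ref{p:local} along subsequences, we get
\[
\limsup_{n\to\infty}\frac1n\log W_n(\gamma,\eps)\le-\inf\Big\{\sum_{i=1}^Nf\big(z_i-z_{i-1},\tfrac1N\big):\ \big|z_i-\gamma\big(\tfrac iN\big)\big|\le\eps\Big\}.
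\]
By lower semi-continuity, the infimum tends to $J_N(\gamma)$ as $\eps\to0$. We then let $N\to\infty$.

\emph{Step 4: the second inequality.} Assume $J(\gamma)<\infty$ and take $N>3/\eps$. Fix $g_0\in G$, and choose $g_i=g_i(n)\in G$ with $g_i/n\to\gamma(i/N)$ for $1\le i\le N$. We let the walk follow a fixed livable path from $0$ to $g_0$, and then go from each $g_{i-1}$ to $g_i$ in the time given by part (2) of Proposition~\ref{p:local}. These trajectories have a common length $n'=n+o(n)$, and their total weight is at least $e^{-nJ(\gamma)-o(n)}$.

If $n'<n$, then by \eqref{e:dense} there is $g\in G$ with $n-n'\le|g-g_N|=o(n)$. We append an optimal path from $g_N$ to $g$, which costs $o(n)$ by Lemma~\ref{l:G}. The length is now at least $n$. We stop all trajectories at time $n$. This does not decrease their total weight, since $\sum_yp_k(x,y)\le1$. After rescaling, each of them is within $2/N+o(1)$ of $\gamma$. This proves \eqref{e:balls}.
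\end{proof}

\section{Accessibility under a moment condition}\label{s:moment}

In this section we prove part (1) of Theorem~\ref{t:crit}. A crossing meets every sphere of the annulus it crosses. It is therefore enough to find one sphere of small diameter for $T$, which is a problem in dimension $d-1$.

\begin{lem}\label{l:cube}
Let $k\ge1$, $U=\{0,\dots,s\}^k$ and $w:U\to[0,\infty)$. Any two sites of $U$ are joined by a path $\gamma$ in $U$ such that
\[
\sum_{z\in\gamma}w(z)\le C(k)\int_0^\infty\big(\#\{z\in U:w(z)>t\}\big)^{1/k}\dd t .
\]
\end{lem}

\begin{proof}
Let $u\in U$, and let $y$ be uniformly distributed in $U$. Join $u$ to $y$ by a self-avoiding path $\gamma_y$ in $U$ that stays within distance $1$ of the segment $[u,y]$. If $\gamma_y$ visits $z$ and $|z-u|\ge2$, then $y$ lies within distance $2s/|z-u|$ of the line through $u$ and $z$. There are at most $Cs(s/|z-u|)^{k-1}$ such sites $y$. So every $z$ is visited with probability at most $C(1+|z-u|)^{1-k}$.

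For any $A\subseteq U$, we have $\sum_{z\in A}(1+|z-u|)^{1-k}\le C(\#A)^{1/k}$, since the sum is largest for the sites closest to $u$. Taking $A=\{w>t\}$ and integrating over $t$ bounds the expected weight of $\gamma_y$ as required. We do the same from the second site, with the same $y$, and concatenate the two paths.
\end{proof}

\begin{proof}[Proof of part (1) of Theorem~\ref{t:crit}]
Let $\theta=1/(d-1)$ and $\Sigma_s=\{z:|z|=s\}$. Any two sites of $\Sigma_s$ can be joined through at most three of its faces, so by Lemma~\ref{l:cube},
\[
\Delta_s:=\max_{u,v\in\Sigma_s}T(u,v)\le C\int_0^\infty\big(\#\{z\in\Sigma_s:w(z)>t\}\big)^\theta\dd t .
\]
Let $\pi_r(t)$ be the proportion of sites of $B(0,r)$ at which $w>t$. Averaging over $s$ and using the concavity of $x\mapsto x^\theta$, we obtain
\begin{equation}\label{e:sphere}
\min_{r<s\le2r}\Delta_s\le C\int_0^\infty\big(r^{d-1}\pi_{2r}(t)\big)^\theta\dd t=Cr\int_0^\infty\pi_{2r}(t)^\theta\dd t .
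\end{equation}

The last integral is almost surely bounded in $r$. If $d=2$, it is the average of $w$ over $B(0,2r)$, and the ergodic theorem applies. If $d\ge3$, let $\pi^*(t)=\sup_r\pi_r(t)$. Wiener's maximal inequality \cite[Chapter~6]{kre} states that $\P[\pi^*(t)>u]\le C\,\P[w(0)>t]/u$. Since $\theta<1$,
\[
\E[\pi^*(t)^\theta]\le\int_0^\infty\theta u^{\theta-1}\min\Big(1,\frac{C\,\P[w(0)>t]}u\Big)\dd u\le C\,\P[w(0)>t]^\theta .
\]
By \eqref{e:L}, the variable $\int_0^\infty\pi^*(t)^\theta\dd t$ has finite expectation.

Condition \eqref{e:L} also implies $\E[w(0)]<\infty$. Hence $\Ci=\Z^d$, and $\max_{s\le2r}T(0,se_1)=O(r)$ a.s.\ by Birkhoff's theorem. Together with \eqref{e:sphere}, this gives for each $r$ some $s\in(r,2r]$ with $\max_{z\in\Sigma_s}T(0,z)=O(r)$. Every $r$-crossing around $0$ meets $\Sigma_s$.
\end{proof}

\section{Accessibility without moment condition}\label{s:mixing}

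Parts (2) and (3) of Theorem~\ref{t:crit} follow from a statement on dependent site percolation. Let $D(x,y)$ be the least number of steps of an open path from $x$ to $y$.

\begin{prop}\label{p:perc}
Let $\psi$ be a rate satisfying \eqref{e:D}. There are $\delta>0$ and $C<\infty$, depending only on $d$ and $\psi$, with the following property. Consider a stationary site percolation with $\varphi\le\psi$ and $\P[0\text{ is closed}]\le\delta$. With probability at least $1/2$, for all $r\ge C$, every path (open or not) that meets $B(0,r)$ and has diameter at least $r/2$ contains a site $z$ with $D(0,z)\le Cr$.
\end{prop}

Condition \eqref{e:D} gives summability along geometric scales. With such scales, a worst-case count of detours would lose a constant factor at each level. We therefore record the relative length of the detours in a random variable $Y_k$, and control its mean and variance along with the probability of bad boxes.

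\begin{proof}
\emph{Step 1: definitions.} Let $b\ge100$ be an integer depending only on $d$, fixed in step 2. Let $L_k=b^kL_0$, where the integer $L_0$ is fixed in step 5. A \emph{$k$-vertex} is a point of $L_k\Z^d$. The \emph{children} of a $(k+1)$-vertex $u$ are the $k$-vertices in $B(u,2L_{k+1})$. We define by induction the bad $k$-vertices, and numbers $Y_k(u,i)$ for $1\le i\le d$. A $k$-vertex is \emph{good} if it is not bad, and \emph{suspect} if $\max_iY_k(u,i)\ge1/2$.

A $0$-vertex $u$ is bad if $B(u,3L_0)$ contains a closed site, and $Y_0(u,i)=\1_{\{u\text{ is bad}\}}$. A $(k+1)$-vertex $u$ is bad if it has two suspect children at distance at least $9L_k$ from each other. In this case $Y_{k+1}(u,i)=1$. Otherwise,
\begin{equation}\label{e:Y}
Y_{k+1}(u,i)=\frac1b\sum_{j=0}^{b-1}Y_k(u+jL_ke_i,i)+\frac14\1_{\{u\text{ has a bad child}\}}.
\end{equation}
At most $9$ terms of this sum are $\ge1/2$, so all the $Y_k$ lie in $[0,1]$. Bad vertices are suspect. The status of a $k$-vertex $u$ and the numbers $Y_k(u,i)$ depend only on the configuration in $B(u,3L_k)$.

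Suppose that a good $(k+1)$-vertex $u$ has a bad child $v_0$. Then all its children at distance at least $9L_k$ from $v_0$ are good. Consider a path of the lattice $L_k\Z^d$ inside $B(u,\frac32L_{k+1}+L_k)$, with endpoints outside the cube $B(v_0,9L_k)$. We \emph{reroute} it by replacing the part between its first and last visits to this cube by a path on the boundary of the cube. The new path visits only good $k$-vertices, and the number of added edges is bounded in terms of $d$.

We attach a site $h_k(u)$ to each good $k$-vertex. Set $h_0(u)=u$. For a good $(k+1)$-vertex $u$, let $u^*$ be a $k$-vertex closest to $u$ among those at distance at least $10L_k$ from every bad $k$-vertex. The bad children of $u$ form a set of diameter less than $9L_k$, so $|u^*-u|\le30L_k$. We set $h_{k+1}(u)=h_k(u^*)$.

\emph{Step 2: distances.} We claim that if $u$ and $u'=u+L_ke_i$ are good $k$-vertices, then
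\begin{equation}\label{e:hub}
D(h_k(u),h_k(u'))\le L_k\big(1+Y_k(u,i)\big)\le2L_k .
\end{equation}
This is clear for $k=0$. Let $u$ and $u'=u+L_{k+1}e_i$ be good $(k+1)$-vertices. If $u$ has no bad child, then $u^*=u$ and $u'^*=u'$, and we sum \eqref{e:hub} along the segment $[u,u']$. Otherwise, we go in $L_k\Z^d$ from $u^*$ to $u$ by a shortest path, straight to $u'$, then to $u'^*$ by a shortest path, and we reroute. The resulting path consists of edges of the segment, each counted at most once, and of at most $C_0=C_0(d)$ other edges. The latter contribute at most $2C_0L_k$. We fix $b\ge8C_0$, so that this is covered by the last term of \eqref{e:Y}.

\emph{Step 3: reaching a path.} We claim that there is $C_1=C_1(d)$ with the following property. If $u$ is a good $k$-vertex, every path $\gamma\subseteq B(u,\frac32L_k)$ of diameter at least $L_k$ contains a site $z$ with $D(h_k(u),z)\le C_1L_k$.

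For $k=0$, any $C_1\ge2d$ will do. Let $u$ and $\gamma$ be as above at level $k+1$. The path has a site $x$ at distance at least $11L_k$ from the bad child $v_0$, if there is one. A $k$-vertex $v$ closest to $x$ is then good. Following $\gamma$ from $x$ until it reaches distance $L_k$ gives a subpath of diameter at least $L_k$ in $B(v,\frac32L_k)$. This subpath contains $z$ with $D(h_k(v),z)\le C_1L_k$. Rerouting a shortest path from $u^*$ to $v$ and using \eqref{e:hub}, we get $D(h_{k+1}(u),h_k(v))\le C(d)L_{k+1}$. The claim follows if $C_1\ge2C(d)$.

\emph{Step 4: probabilities.} Let $q_k$ be the probability that a $k$-vertex is bad, and let
\[
\mu_k=\max_i\E[Y_k(0,i)],\qquad s_k=\max_i\operatorname{Var}Y_k(0,i),\qquad\psi_k=\psi(3L_k).
\]
In this step, constants depend only on $d$. If $\mu_k\le1/4$, Chebyshev's inequality shows that a $k$-vertex is suspect with probability at most $16ds_k$. Hence
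\[
q_{k+1}\le C(s_k^2+\psi_k).
\]
Let $\bar Y$ be the average appearing in \eqref{e:Y}. Two of its terms with $|j-j'|\ge9$ have covariance at most $\psi_k$, as one sees by writing $Y=\int_0^1\1_{\{Y>t\}}\dd t$. So $\operatorname{Var}\bar Y\le17s_k/b+\psi_k$. The difference $Y_{k+1}-\bar Y$ lies in $[0,1]$, and vanishes outside an event of probability at most $C(q_k+q_{k+1})$. Therefore
\[
s_{k+1}\le\tfrac12s_k+2\psi_k+C(q_k+q_{k+1}),\qquad\mu_{k+1}\le\mu_k+C(q_k+q_{k+1}).
\]
Let $\eta=q_0+\sum_k\psi_k$ and $\sigma_n=\sum_{k\le n}s_k$, and note that $\mu_0,s_0\le q_0$. Summing the three inequalities, we find $C_2\ge1$ such that, as long as $\mu_0,\dots,\mu_n\le1/4$,
\[
\sigma_{n+1}\le\tfrac12\sigma_n+C_2(\sigma_n^2+\eta),\qquad\mu_{n+1}+\sum_{k\le n+1}q_k\le C_2(\sigma_n^2+\eta).
\]
If $\eta\le1/(16C_2^2)$, induction gives $\sigma_n\le4C_2\eta$ and $\mu_n\le1/4$ for all $n$. Hence $\sum_kq_k\le2C_2\eta$.

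\emph{Step 5: conclusion.} By \eqref{e:D} and monotonicity, $\sum_k\psi_k\to0$ as $L_0\to\infty$. Moreover, $q_0\le(6L_0+1)^d\delta$. We choose $L_0$ and then $\delta$ so that step 4 applies and $(10b+1)^d\sum_kq_k\le1/2$. With probability at least $1/2$, for every $k$, all $k$-vertices in $B(0,5L_{k+1})$ are then good. On this event, $h_k(0)=0$ for all $k$.

Let $4L_k\le r<4L_{k+1}$, and let $\gamma$ be a path of diameter at least $r/2$ through a site $x\in B(0,r)$. Let $v$ be a $k$-vertex closest to $x$. By \eqref{e:hub}, $D(0,h_k(v))\le10dL_{k+1}$. By step 3, $\gamma$ contains $z$ with $D(h_k(v),z)\le C_1L_k$.
\end{proof}

\begin{proof}[Proof of part (2) of Theorem~\ref{t:crit}]
Choose $m$ with $\P[V(0)>m]\le\delta$, and call $x$ open if $V(x)\le m$. On the event of Proposition~\ref{p:perc}, the open cluster of $0$ is infinite. Since $T\le(m+\log(2d))(D+1)$, assumption (A) follows.
\end{proof}

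\begin{proof}[Proof of part (3) of Theorem~\ref{t:crit}]
We use a block argument, as in \cite{mou,ct}. Given $N$ and $m$, call $i\in\Z^d$ open if
\begin{itemize}
\item $B(Ni,2N)$ contains a livable path of diameter at least $N$;
\item the livable sites of $B(Ni,5N)$ have only one connected component $\mathcal C_i$ of diameter at least $N$;
\item $V\le m$ at every livable site of $B(Ni,5N)$.
\end{itemize}
The probability of the first two conditions tends to $1$ as $N\to\infty$. This is the standard local uniqueness property of supercritical percolation; see \cite{pp} and \cite[Section~7.4]{gri}. For fixed $N$, the probability of the third tends to $1$ as $m\to\infty$. The block field has $\varphi(r)=0$ for $r\ge11$, whatever $N$ and $m$. So we can choose $N$, and then $m$, such that Proposition~\ref{p:perc} applies to it.

For open $i$, the $T$-diameter of $\mathcal C_i$ is at most $(10N+1)^d(m+\log(2d))$. Every livable path of diameter at least $2N$ through $B(Ni,N)$ meets $\mathcal C_i$. If $i\sim j$ are both open, then $\mathcal C_i\cap\mathcal C_j\ne\varnothing$.

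On the event of the proposition, let $x\in\mathcal C_0$, so that $x\in\Ci$. The image of an $r$-crossing around $x$ under $z\mapsto\lfloor z/N\rfloor$ is a path that meets $B(0,r')$, where $r'=\lceil r/N\rceil+6$. For large $r$, its diameter is at least $r'/2$. It thus contains some $i$ with $D(0,i)\le Cr'$. Hence the crossing contains a site $z\in\mathcal C_i$, and $T(x,z)\le Cr$. With positive probability, some site therefore has the property required of $0$ in (A), and we conclude by stationarity.
\end{proof}

\section{Optimality of the conditions}\label{s:opt}

We now prove Theorem~\ref{t:opt}. Our potentials contain long corridors of low potential, insulated on all sides except at one end. A walk that enters a corridor travels far at low cost. But the corridor is a dead end, so it is useless at scales much larger than its length. The cost of travel will then oscillate with the scale.

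\subsection*{Tubes}
Let $v\ge0$, and let $O\subseteq\Z^d$ be a set such that every site is within distance $L$ of $O$. Set $V_0=v+\1_O$. The constants $\beta,C_*,R,j,\eps$ that we now define depend only on $d,v,L$. We write $P$ for the transition operator of the simple random walk.

Let $\Lambda(\beta)=\log\EE_0[e^{\beta S_1\cdot e_1}]$, and let $\beta_0\ge0$ solve $\Lambda(\beta_0)=v$. Consider the kernel $P_\beta(x,y)=e^{-V_0(x)+\beta(y_1-x_1)}P(x,y)$. For $\beta=\beta_0$, it is a uniformly elliptic Markov kernel, killed with probability $1-e^{-1}$ on $O$. So $P_{\beta_0}^{dL+1}1\le1-c$ for some $c=c(d,v,L)>0$. Since $P_\beta\le e^{\beta-\beta_0}P_{\beta_0}$ for $\beta\ge\beta_0$, we can fix $\beta>\beta_0$ such that $u=\sum_{n\ge0}P_\beta^n1$ takes values in an interval $[1,C_*]$. We have $P_\beta u\le u$, so $\Psi_0(x)=e^{\beta x_1}u(x)$ satisfies
\begin{equation}\label{e:Psi0}
e^{-V_0}P\Psi_0\le\Psi_0,\qquad e^{\beta x_1}\le\Psi_0(x)\le C_*e^{\beta x_1}.
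\end{equation}
Next, there are integers $R\ge j\ge1$ and $\eps>0$ such that $e^{\beta R}\ge C_*$ and
\begin{equation}\label{e:block}
\PP_0[S_R=je_1]\,e^{-R(v+\eps)}\ge e^{-\beta j+\eps R}.
\end{equation}
Indeed, $\sum_x\PP_0[S_m=x]e^{\beta x_1}=e^{m\Lambda(\beta)}$ and $\Lambda(\beta)>v$. For large $m$, one term of the sum thus exceeds $e^{mv}$, which forces $x_1\ge1$. We take $R=2m$ and $j=2x_1$, and note that $\PP_0[S_R=je_1]\ge\PP_0[S_m=x]^2$ by reflection.

Let $y\in\Z^d$, $h\ge1$ and $\ell\ge3R+h$. Set
\[
\rho(x)=\max\big(|x^\perp-y^\perp|,\ x_1-y_1-\ell\big)-R .
\]
The \emph{tube} of \emph{mouth} $y$, length $\ell$ and thickness $h$ is the box $\Theta=\{x:x_1\ge y_1,\ \rho(x)\le h\}$. Its \emph{layers} are the sets $\Theta\cap\{\rho=i\}$ for $1\le i\le h$. Its \emph{core} is $\{\rho\le0,\ x_1\ge y_1+R\}$, and its \emph{entry point} is $y+2Re_1$.

Consider a family of tubes at mutual distances at least $2$. A finite potential $V$ is \emph{adapted} to it if
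\begin{itemize}
\item $V\le v+\eps$ on the cores, and $V\ge V_0$ outside the cores;
\item $V$ is bounded by a deterministic constant outside the layers;
\item for each tube there are $m_1,\dots,m_h\ge v+1$ such that $V\ge m_i$ on layer $i$, and $\sum_im_i\ge2\beta\ell$.
\end{itemize}
Our random families will have the following two properties. The first says that at some scales all nearby tubes are short. The second says that at other scales a long tube is easy to reach.
\begin{itemize}
\item[(T1)] Almost surely, for every $k$, there are infinitely many $n$ such that all tubes meeting $B(0,kn)$ have length at most $n/k$.
\item[(T2)] For every $\eta>0$, with positive probability, there are tubes of arbitrarily large length $\ell$ whose entry point $y'$ satisfies $y_1'\ge0$ and $T(0,y')\le\eta\ell$.
\end{itemize}

\begin{prop}\label{p:tubes}
If an ergodic potential is adapted to a random family of tubes satisfying \textup{(T1)} and \textup{(T2)}, then the three negative conclusions of Theorem~\ref{t:opt} hold.
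\end{prop}

\begin{proof}
Let
\[
\Xi_n=\sum_xe^{\beta x_1}p_n(0,x),\qquad\underline a(t)=\inf_{x_1\ge t}a(0,x)\ \ge\ a^*(e_1,t).
\]
Every site is within distance $L+R+1$ of a site where $V\ge1$. Hence $Z_n\le Ce^{-cn}$ for some $c>0$, and the sets $t^{-1}A_t$ stay bounded.

\emph{Step 1: a supersolution.} For a tube $\Theta$ with mouth $y$, and $x$ in $\Theta$ or adjacent to it, let
\[
\Psi_\Theta(x)=C_*\exp\Big(\beta y_1+\sum_{1\le i<\rho(x)}m_i\Big).
\]
Since $\rho$ changes by at most $1$ in one step, $\Psi_\Theta(z)\le e^{V(x)}\Psi_\Theta(x)$ for $x\in\Theta$ and $z\sim x$. By \eqref{e:Psi0}, $\Psi_\Theta\le\Psi_0$ on the core. At a site $z\notin\Theta$ adjacent to $\Theta$, we have $\Psi_\Theta(z)\ge\Psi_0(z)$. Indeed, either $z_1=y_1-1$, or $\rho(z)=h+1$ and $z_1\le y_1+2\ell$.

Let $\Psi=\min(\Psi_0,\Psi_\Theta)$ on each tube $\Theta$, and $\Psi=\Psi_0$ elsewhere. We claim that $e^{-V}P\Psi\le\Psi$. If $x\in\Theta$ and $\Psi(x)=\Psi_\Theta(x)$, this holds at $x$ because $\Psi\le\Psi_\Theta$ at all neighbours of $x$. Any other $x$ lies outside the cores and has $\Psi(x)=\Psi_0(x)$, so we can use $V(x)\ge V_0(x)$, $\Psi\le\Psi_0$ and \eqref{e:Psi0}. Thus $e^{-\sum_{i<n}V(S_i)}\Psi(S_n)$ is a supermartingale.

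\emph{Step 2: expensive scales.} For $k$ and $n$ as in (T1), we have $\Psi(x)\ge e^{\beta x_1-2\beta n/k}$ on $B(0,kn)$, while $\Psi(0)\le C_*$. We stop the supermartingale either at time $n$, or at the minimum of $kn$ and the entrance time in $\{x_1\ge n\}$. This gives
\[
\Xi_n\le C_*e^{2\beta n/k},\qquad e^{-a^*(e_1,n)}\le C_*e^{-\beta n+2\beta n/k}+Z_{kn}.
\]
As $k$ is arbitrary, almost surely
\begin{equation}\label{e:slow}
\liminf_{n\to\infty}n^{-1}\log\Xi_n\le0,\qquad\limsup_{t\to\infty}t^{-1}a^*(e_1,t)\ge\beta .
\end{equation}

\emph{Step 3: cheap scales.} Take a tube as in (T2), and let $N=\lfloor(\ell-2R)/j\rfloor$. We force the walk to reach $y'$ along an optimal path. We then ask it to make $N$ successive displacements $je_1$, each in $R$ steps. During these displacements it stays in the core. It ends at a site $x$ with $x_1\ge jN$, at a time $n\in[RN,RN+\eta\ell]$. By \eqref{e:force} and \eqref{e:block},
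\[
\Xi_n\ge e^{\eps RN-\eta\ell},\qquad\underline a(jN)\le a(0,x)\le\eta\ell+(\beta-\eps)jN .
\]
Since $V$ is finite, $\limsup n^{-1}\log\Xi_n$ and $\liminf\underline a(t)/t$ do not change when the origin is moved to a neighbour. They are therefore almost surely constant. Letting $\eta\to0$, we obtain that almost surely
\begin{equation}\label{e:fast}
\limsup_{n\to\infty}n^{-1}\log\Xi_n\ge\eps,\qquad\liminf_{t\to\infty}t^{-1}\underline a(t)\le\beta-\eps .
\end{equation}

By \eqref{e:slow} and \eqref{e:fast}, neither $a^*(e_1,t)/t$ nor $\underline a(t)/t$ has a limit in $[0,\infty]$. Hence $t^{-1}\max\{x_1:x\in A_t\}$ has none, which rules out Hausdorff convergence. Finally, a large deviation principle for the bounded variables $S_n/n$ would make $n^{-1}\log(\Xi_n/Z_n)$ converge, by Varadhan's lemma. This is impossible, as $n^{-1}\log Z_n$ converges by Lemma~\ref{l:spec}.
\end{proof}

\subsection*{Random tubes}
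We are given, for each \emph{level} $k\ge1$, a length $\ell_k$ increasing to infinity, a thickness $h_k$ and an intensity $\nu_k$. Independently over $y$ and $k$, the tube with mouth $y$ and parameters $(\ell_k,h_k)$ is declared a \emph{candidate} with probability $\nu_k$. A candidate of level $k$ is \emph{retained} if no other candidate of level at least $k$ comes within distance $1$ of it. Our family consists of the retained candidates. From now on, constants may also depend on $R$ and $\beta$. A union bound gives
\begin{equation}\label{e:meet}
\P[B(x,r)\text{ meets a candidate of level }k]\le C\nu_k(\ell_k+r)(h_k+r)^{d-1}.
\end{equation}

\begin{lem}\label{l:access}
Let $V$ be adapted to this family, and let $M_k\ge1$ satisfy $\sum_k\nu_k\ell_k^dM_k^{1-d}=\infty$. Set
\[
U_k=\{y:1\le y_1\le\eta\ell_k,\ |y^\perp|\le\eta\ell_k/M_k\}.
\]
Call a candidate of level $k$ with mouth $y\in U_k$ \emph{successful} if it is retained, the site $z=(0,y^\perp)$ lies in no candidate, and $T(0,z)\le C'\eta\ell_k$. Assume that for some $C'$, all small $\eta$, all large $k$ and all $y\in U_k$, the conditional probability of success, given the presence of this candidate, is at least $1/2$. Then \textup{(T2)} holds.
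\end{lem}

\begin{proof}
Given a successful candidate, follow the segment from $z$ to its entry point $y'$. Any other tube of the family met on the way is traversed along its whole length. We go around it through sites at distance $1$ from it, which lie in no tube of the family. These detours multiply the number of steps by at most $5$, and the resulting path avoids all layers. Hence $T(0,y')\le C\eta\ell_k$ for large $k$, with $C$ independent of $\eta$.

It remains to find infinitely many successes. Let $N_n$ count the candidates of level $k$ with mouth in $U_k$, for $k_0\le k\le n$ and $k_0$ large. Let $N_n'\le N_n$ count the successful ones. Then $\E N_n\to\infty$, $\E N_n'\ge\E N_n/2$, and $\E[(N_n')^2]\le(\E N_n)^2+\E N_n$. The Paley--Zygmund inequality gives $\P[N_n'\to\infty]\ge1/16$.
\end{proof}

\begin{proof}[Proof of part (1) of Theorem~\ref{t:opt}]
For $s\in(0,1)$, let $Q(s)=\inf\{t\ge0:\mu((t,\infty))\le s\}$. This function is nonincreasing and maps the uniform law to $\mu$. The failure of \eqref{e:L} reads
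\begin{equation}\label{e:Q}
\int_0^1Q(s^{d-1})\dd s=\infty ,
\end{equation}
the divergence being at $0$.

\emph{Step 1: parameters.} Let $v=Q(1-)$, and choose $L$ with $Q(2L^{-d})\ge v+1$. Let $O$ be a maximal set of sites at mutual distances larger than $L$, selected greedily in the order of i.i.d.\ uniform labels. Its density is at most $L^{-d}$, and every site is within distance $L$ of it. This fixes $\beta,R,\eps$. Let $C_3=C_3(d,R)$ be a large constant, and let $\pi_1>0$ be small in terms of all these. Set $\ell_0=1$, and recursively
\begin{gather*}
M_k=Q(\pi_k/2),\qquad h_k=\big\lceil\pi_k^{1/(d-1)}\ell_k/M_k\big\rceil,\qquad\nu_k=M_k^{d-1}\ell_k^{-d},\\
m_{k,i}=Q\big(C_3(M_ki/\ell_k)^{d-1}\big)\quad(1\le i\le h_k),\qquad\pi_{k+1}=\min(\pi_k/2,\ \ell_k^{1-d}).
\end{gather*}
Here $\ell_k$ is chosen after $\pi_k$, so large that $\nu_k\le1$, $\ell_k\ge3R+h_k$, and
\[
h_k\ge R+k^2\ell_{k-1},\qquad\pi_k\le\nu_k\ell_kh_k^{d-1}\le2\pi_k,\qquad\sum_{i\le h_k}m_{k,i}\ge2\beta\ell_k .
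\]
The last requirement can be met because, by \eqref{e:Q}, the Riemann sum $\ell_k^{-1}\sum_im_{k,i}$ tends to infinity with $\ell_k$. For $\pi_1$ small, $M_k\ge1$ and $m_{k,i}\ge Q(2C_3\pi_1)\ge v+1$.

A candidate of level $k$ is discarded because of another one of level $k'\ge k$ with probability at most $C\nu_{k'}\ell_{k'}h_{k'}^{d-1}\le C\pi_{k'}$. So it is retained with probability at least $1-C\pi_k\ge1/2$. The layers of the retained tubes of level $k$ therefore have total density at least $\pi_k/2$.

\emph{Step 2: the potential.} We split $\Z^d$ into classes, listed in the following order. First come the layers of the retained tubes, with one class for each level $k$ and index $i$. Higher levels come before lower ones, and within a level, inner layers come first. Next come the sites of $O$ that lie in no layer or core, then the other sites outside the layers and cores, and last the cores. We cut $(0,1)$ into consecutive intervals, in this order, whose lengths are the densities of the classes. Using new i.i.d.\ labels, we draw $\xi(x)$ uniformly in the interval of the class of $x$, and set $V(x)=Q(\xi(x))$. Then $V$ is a finite factor of an i.i.d.\ field, with one-site law $\mu$.

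We check that $V$ is adapted. The interval of layer $i$ of level $k$ ends before
\[
C\nu_k\ell_ki^{d-1}+C\pi_{k+1}\le C_3\nu_k\ell_ki^{d-1}=C_3(M_ki/\ell_k)^{d-1},
\]
where we used $\pi_{k+1}\le\ell_k^{1-d}\le\nu_k\ell_k$. This is the inequality that determines $C_3$. So $V\ge m_{k,i}$ on this layer. For $\pi_1$ small, the interval of the sites of $O$ ends before $2L^{-d}$, so $V\ge V_0$ outside the cores. On the cores, $V\le Q(1-C\pi_1)\le v+\eps$. Finally,
\begin{equation}\label{e:Mk}
V\le Q(\pi_k/2)=M_k\quad\text{outside the layers of level at least }k.
\end{equation}
The case $k=1$ is the remaining requirement.

\emph{Step 3: properties \textup{(T1)} and \textup{(T2)}.} Let $n_k=k\ell_{k-1}$, so that $kn_k\le h_k$. By \eqref{e:meet}, $B(0,kn_k)$ meets a candidate of level at least $k$ with probability at most $C\pi_k$. This is summable, and (T1) follows.

We apply Lemma~\ref{l:access}, noting that $\nu_k\ell_k^dM_k^{1-d}=1$. Condition on a candidate with mouth $y\in U_k$. It does not meet the hyperplane $\{x_1=0\}$. The probability that it is discarded, or that $z$ lies in a candidate, is at most $C\pi_1$. By \eqref{e:meet}, the probability that $B(0,\eta\ell_k/M_k)$ meets another candidate of level at least $k$ is at most $C(\eta^{d-1}+\pi_k)$. Outside these events, \eqref{e:Mk} gives
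\[
T(0,z)\le(d\eta\ell_k/M_k+1)(M_k+\log(2d))\le C\eta\ell_k
\]
for large $k$, since $M_k/\ell_k\to0$. So (T2) holds, and Proposition~\ref{p:tubes} applies.
\end{proof}

\begin{proof}[Proof of part (2) of Theorem~\ref{t:opt}]
We may assume that $\psi$ tends to $0$, as otherwise we can replace it by a small multiple of $1/\log(2+r)$. Take $v=0$, $L=0$ and $O=\Z^d$. For an integer $\ell_0\ge3R+1+1/\beta$ and a small $c>0$, set
\[
\ell_k=2^k\ell_0,\qquad h_k=1,\qquad\theta_k=c\,\psi(100\ell_k),\qquad\nu_k=\theta_k\ell_k^{-d}.
\]
The sequence $\theta_k$ decreases to $0$, and $\sum_k\theta_k=\infty$. Let $V=0$ on the cores, $V=2\beta\ell_k$ on the layers of level $k$, and $V=1$ elsewhere. This potential is adapted. For $0<q<d-1$, we have $\E[V(0)^q]\le1+C\sum_k\ell_k^{q+1-d}<\infty$.

By \eqref{e:meet}, for $r\ge1$ and $s\ge1$,
\begin{equation}\label{e:long}
\P[B(x,2r)\text{ meets a candidate longer than }r/s]\le C(s)\max_{\ell_k>r/s}\theta_k .
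\end{equation}
The right-hand side tends to $0$ as $r\to\infty$, which gives (T1).

Let $V^{(r)}$ be the potential built from the candidates of length at most $r/100$ only. Its restrictions to $B(x,r)$ and $B(y,r)$ are independent if $|x-y|\ge3r$. It agrees with $V$ on $B(x,r)$ outside the event in \eqref{e:long} with $s=100$. Hence $\varphi(r)\le Cc\,\psi(r)\le\psi(r)$ for $c$ small.

We apply Lemma~\ref{l:access} with $M_k=1+\sum_{i\le k}\theta_i\ell_i^{2-d}$. If $d\ge3$, then $M_k$ is bounded, so $\sum_k\theta_kM_k^{1-d}=\infty$. If $d=2$, the same series diverges by the Abel--Dini theorem.

Condition on a candidate with mouth $y\in U_k$. It is discarded with probability at most $C\sum_{i\ge k}\nu_i\ell_i\le Cc$, and $z$ lies in a candidate with probability at most $Cc$. Let $\gamma$ be a shortest path from $0$ to $z$. For large $k$, it has at most $C\eta\ell_k/M_k$ sites. Each of them lies in a candidate of level at least $k$ with probability at most $C\theta_k\ell_k^{1-d}$. So $\gamma$ avoids all these candidates with probability at least $1-Cc$. In that case, for $x\in\gamma$,
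\[
V(x)\le1+\sum_{i<k}2\beta\ell_i\,\1_{\{x\text{ lies in a candidate of level }i\}},
\]
and the right-hand side has expectation at most $CM_k$. By Markov's inequality, the probability of success is at least $1/2$ if $C'$ is large and $c$ is small. So (T2) holds, and Proposition~\ref{p:tubes} applies.
\end{proof}

\section{Random walk in random environment}\label{s:rwre}

\begin{proof}[Proof of Theorem~\ref{t:rwre}]
We define $T$, $G$ and $\cN$ from the potential $V_\omega$, and now let $p_k$ denote the $k$-step transition probabilities of the chain. By \eqref{e:Vomega}, the second part of \eqref{e:force} still holds. We define $\lambda_0$ by the first part of \eqref{e:spec}, so that $p_k(x,x)\le e^{-\lambda_0k}$. The construction of $F_c$ and $f$, inequality \eqref{e:wait} and part (2) of Proposition~\ref{p:local} are unchanged. Step 4 of the proof of Theorem~\ref{t:ldp}, applied to linear paths, then gives the large deviation bound for open sets, with rate function $f(\cdot,1)$.

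\emph{Step 1: a substitute for reversibility.} The second part of \eqref{e:spec} is no longer available. We claim instead that, for $g'\in G$, $r\ge M$, $z\in\cN(g',r)$ and $y\in B(g',r)$,
\begin{equation}\label{e:spec2}
p_k(z,y)\le Cr^de^{2Mr}e^{-\lambda_0k}.
\end{equation}
This is trivial if $\lambda_0=0$. By ellipticity, the chain started at $y$ leaves $B(g',2r)$ almost surely, and hence visits $\cN(g',r)$. Thus
\[
\sum_{i\ge0}\ \sum_{z'\in\cN(g',r)}p_i(y,z')\ge1 .
\]
Closing a loop at $g'$ with \eqref{e:force} gives $p_k(z,y)\,p_i(y,z')\le e^{2Mr}e^{-\lambda_0(k+i)}$. Summing over $i$ and $z'$ proves \eqref{e:spec2}.

\emph{Step 2: closed sets.} Let $y_n/n\to y$, fix $g\in G$, and let $r=\lceil\delta n\rceil$. For large $n$, we have $0\in\cN(g,r)$. If $y=0$, set $g'=g$. Otherwise, take $\delta<|y|/3$ and $g'\in G$ within distance $o(n)$ of $y_n$. In both cases, for large $n$, we have $y_n\in B(g',r)$ and every path from $0$ to $y_n$ meets $\cN(g',r)$. So
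\[
p_n(0,y_n)\le\sum_{z'\in\cN(g',r)}\ \sum_{i\le n}p_i(0,z')\,p_{n-i}(z',y_n).
\]
We bound the second factor by \eqref{e:spec2}, and conclude as after \eqref{e:three} that
\[
\liminf_{n\to\infty}-n^{-1}\log p_n(0,y_n)\ge f(y,1).
\]
The variable $X_n/n$ takes polynomially many values, all in a fixed compact set, so the bound for closed sets follows.

\emph{Step 3: optimality.} Let $V$ be one of the potentials of section~\ref{s:opt}, and let $\sigma>0$ be small. Call $e_1$ the \emph{preferred step} at the sites of the cores, and $-e_1$ the preferred step elsewhere. At each site $x$, give probability $\sigma e^{-V(x)}$ to each other step, and the remaining mass to the preferred one. This environment is elliptic and a factor of an i.i.d.\ field, and $V_\omega=V-\log(2d\sigma)$.

Define $\Psi$ as in the proof of Proposition~\ref{p:tubes}, but with $\Psi_0(x)=e^{\beta x_1}$ and $C_*=1$. The same two cases show that the preferred step never increases $\Psi$, and that any step from $x$ multiplies it by at most $e^{\beta+V(x)}$. Hence
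\[
\sum_z\omega(x,z)\Psi(z)\le(1+2d\sigma e^\beta)\Psi(x).
\]
Let $\Xi_n=\sum_xe^{\beta x_1}p_n(0,x)$. By (T1), $\liminf n^{-1}\log\Xi_n\le2d\sigma e^\beta$ a.s.

Given a tube as in (T2), the chain reaches its entry point in a prescribed number of steps, at most $\eta\ell$, with probability at least $(\sigma/e)^{\eta\ell}$. It then makes $\ell-2R$ preferred steps with probability at least $(1-2d\sigma)^\ell$. The upper limit of $n^{-1}\log\Xi_n$ is deterministic by ellipticity and ergodicity. Letting $\eta\to0$, we find that it is at least $\beta+\log(1-2d\sigma)$. For small $\sigma$, the sequence $n^{-1}\log\Xi_n$ therefore does not converge, and Varadhan's lemma rules out a large deviation principle.
\end{proof}

\begin{thebibliography}{BMO18}

\bibitem[AS12]{as} S.N.~Armstrong, P.E.~Souganidis. Stochastic homogenization of Hamilton--Jacobi and degenerate Bellman equations in unbounded environments. \emph{J. Math. Pures Appl.} \textbf{97} (2012).

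\bibitem[BS21]{bs} P.~Bella, M.~Sch\"affner. Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations. \emph{Comm. Pure Appl. Math.} \textbf{74} (2021).

\bibitem[BMO18]{bmo} N.~Berger, C.~Mukherjee, K.~Okamura. Quenched large deviations for simple random walks on percolation clusters including long-range correlations. \emph{Comm. Math. Phys.} \textbf{358} (2018).

\bibitem[Bo90]{boi} D.~Boivin. First passage percolation: the stationary case. \emph{Probab. Theory Related Fields} \textbf{86} (1990).

\bibitem[CT16]{ct} R.~Cerf, M.~Th\'eret. Weak shape theorem in first passage percolation with infinite passage times. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{52} (2016).

\bibitem[CD81]{cd} J.T.~Cox, R.~Durrett. Some limit theorems for percolation processes with necessary and sufficient conditions. \emph{Ann. Probab.} \textbf{9} (1981).

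\bibitem[DZ98]{dz} A.~Dembo, O.~Zeitouni. \emph{Large deviations techniques and applications}, 2nd ed. Springer (1998).

\bibitem[DRS14]{drs} A.~Drewitz, B.~R\'ath, A.~Sapozhnikov. On chemical distances and shape theorems in percolation models with long-range correlations. \emph{J. Math. Phys.} \textbf{55} (2014).

\bibitem[Fl07]{flu} M.~Flury. Large deviations and phase transition for random walks in random nonnegative potentials. \emph{Stochastic Process. Appl.} \textbf{117} (2007).

\bibitem[Gr99]{gri} G.~Grimmett. \emph{Percolation}, 2nd ed. Springer (1999).

\bibitem[HM95]{hm} O.~H\"aggstr\"om, R.~Meester. Asymptotic shapes for stationary first passage percolation. \emph{Ann. Probab.} \textbf{23} (1995).

\bibitem[JNR22]{jnr} C.~Janjigian, S.~Nurbavliyev, F.~Rassoul-Agha. A shape theorem and a variational formula for the quenched Lyapunov exponent of random walk in a random potential. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{58} (2022).

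\bibitem[Kr85]{kre} U.~Krengel. \emph{Ergodic theorems}. De Gruyter (1985).

\bibitem[Mo12]{mou} J.-C.~Mourrat. Lyapunov exponents, shape theorems and large deviations for the random walk in random potential. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} \textbf{9} (2012), arXiv:1106.3995.

\bibitem[PP96]{pp} M.D.~Penrose, A.~Pisztora. Large deviations for discrete and continuous percolation. \emph{Adv. in Appl. Probab.} \textbf{28} (1996).

\bibitem[RS11]{rs} F.~Rassoul-Agha, T.~Sepp\"al\"ainen. Process-level quenched large deviations for random walk in random environment. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{47} (2011).

\bibitem[RSY13]{rsy} F.~Rassoul-Agha, T.~Sepp\"al\"ainen, A.~Yilmaz. Quenched free energy and large deviations for random walks in random potentials. \emph{Comm. Pure Appl. Math.} \textbf{66} (2013).

\bibitem[Ro06]{ros} J.M.~Rosenbluth. \emph{Quenched large deviations for multidimensional random walk in random environment: a variational formula}. Ph.D. thesis, New York University (2006), arXiv:0804.1444.

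\bibitem[St81]{ste} E.M.~Stein. Editor's note: the differentiability of functions in $\R^n$. \emph{Ann. of Math.} \textbf{113} (1981).

\bibitem[Sz94]{szn} A.-S.~Sznitman. Shape theorem, Lyapounov exponents, and large deviations for Brownian motion in a Poissonian potential. \emph{Comm. Pure Appl. Math.} \textbf{47} (1994).

\bibitem[Va03]{var} S.R.S.~Varadhan. Large deviations for random walks in a random environment. \emph{Comm. Pure Appl. Math.} \textbf{56} (2003).

\bibitem[Yi09]{yil} A.~Yilmaz. Quenched large deviations for random walk in a random environment. \emph{Comm. Pure Appl. Math.} \textbf{62} (2009).

\bibitem[Ze98a]{zer1} M.P.W.~Zerner. Directional decay of the Green's function for a random nonnegative potential on $\Z^d$. \emph{Ann. Appl. Probab.} \textbf{8} (1998).

\bibitem[Ze98b]{zer2} M.P.W.~Zerner. Lyapounov exponents and quenched large deviations for multidimensional random walk in random environment. \emph{Ann. Probab.} \textbf{26} (1998).

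\bibitem[Zi17]{zil} B.~Ziliotto. Stochastic homogenization of nonconvex Hamilton--Jacobi equations: a counterexample. \emph{Comm. Pure Appl. Math.} \textbf{70} (2017).

\end{thebibliography}

\end{document}
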